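\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\inhom}{{\mathcal H}{\it om}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\inend}{{\mathcal E}{\it nd}\,}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Unobstructed bundles and instantons on threefolds]{Unobstructed bundles on rationally connected threefolds and instantons on Fano threefolds}
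\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth rationally connected complex projective threefold. For every polarization, every rank $r\ge2$ and every determinant, we construct $\mu$-stable vector bundles $E$ on $X$ with $\Ext^2(E,E)=0$. Their Chern classes $(c_2,c_3)$ take all sufficiently large values allowed by Riemann--Roch in a cone determined by the very free rational curves of $X$. The corresponding moduli spaces thus have generically smooth components of the expected dimension.

We also prove that every Fano threefold carries both even and odd instanton bundles, which settles their existence problem for Picard number at least $2$. On any Fano threefold of index $1$, the quantum numbers of $\mu$-stable even instanton bundles are exactly the even integers $k\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth Fano threefold of index $i$, so that $-K_X=ih$ with $h$ primitive in $\Pic X$. Fix $\varepsilon\in\{0,1\}$ and put $q=\lfloor(i+1-\varepsilon)/2\rfloor$. Following \cite[Definition 1.1]{ACG}, an {\it instanton bundle} on $X$ is a rank $2$ vector bundle $E$, $\mu$-semistable with respect to $h$, such that
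\begin{equation}\label{inst}
c_1(E)=-\varepsilon h,\qquad h^0(E)=h^1(E(-qh))=0.
\end{equation}
The class $c_2(E)$ is its {\it charge}, and $k=h\cdot c_2(E)$ is its {\it quantum number}. One calls $E$ {\it even} or {\it odd} according to the parity of $\varepsilon$, and {\it ordinary} if $i-\varepsilon$ is even. The ordinary instantons on $\p3$ are the classical mathematical instantons.

For Picard number $1$, ordinary instantons were introduced and constructed by Faenzi \cite{F} and Kuznetsov \cite{Ku}; see also \cite{BF,CF,CJ}. Antonelli, Casnati and Genc \cite{ACG} constructed non-ordinary ones for $h$ very ample, assuming either that $i\ge2$, or that $X$ has Picard number $1$ and contains a line with normal bundle $\calo\oplus\calo(-1)$. For higher Picard number, the constructions have dealt with particular threefolds \cite{AM,CCGM,CG,GJ}, and the general existence problem is described as wide open in the introduction of \cite{ACG}.

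This problem is part of a broader one. On a surface, the moduli space of stable bundles with fixed rank and determinant is generically smooth of the expected dimension once $c_2$ is large \cite{D,GL,OG}. The literal analogue fails already on $\p3$, where there are components of excess dimension for arbitrarily large $c_2$ \cite{E}. On a threefold one should rather ask for {\em one} component which is generically smooth of the expected dimension. The general existence theorem of B\u anic\u a and Putinar \cite{BP} gives bundles with prescribed Chern classes, but controls neither stability nor obstructions.

Our main result, Theorem \ref{main}, provides such components on every rationally connected threefold $X$, for any polarization, any rank $r\ge2$ and any determinant. Let $\calc$ be the interior of the cone spanned by the classes of very free rational curves. We realize all pairs $(c_2,c_3)$ which satisfy the parity condition imposed by Riemann--Roch and lie sufficiently deep in the region
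$$
c_2\in\calc,\qquad \Big|\,c_3-\frac{r-2}{r}\,c_1c_2\,\Big|<-K_X\cdot c_2,
$$
with $c_3=0$ when $r=2$. For Fano threefolds the construction can be made to respect \eqref{inst}. We obtain ordinary instantons with any large quantum number, and non-ordinary ones with any large even quantum number, on every Fano threefold (Theorem \ref{large}). The bounds in these two theorems are not effective. For even instantons in index $1$ the result is sharp: all even $k\ge4$ occur (Theorem \ref{even}).

The bundles are deformations of elementary transforms along rational curves. On $\p3$, such transforms were studied by Maruyama and Trautmann \cite{MT} for lines, and by Jardim, Markushevich and Tikhomirov \cite{JMT} for rational curves of any degree. The latter authors proved that general transforms of instantons are unobstructed and are limits of instanton bundles. Transforms along lines are also used on Fano threefolds in \cite{BF,CF,CJ,F}. On an arbitrary rationally connected threefold there is no unobstructed bundle with the given determinant to start from, and we show that transforms along sufficiently many very free curves remove the obstructions. The model for this step is the use of points on surfaces by Taubes \cite{T}, Gieseker \cite{G} and Artamkin \cite{A}.

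The paper is arranged as follows. Section 2 concerns very free curves, and shows that they detect the obstruction classes. In Section 3 we compute the Ext groups of an elementary transform and give a criterion for it to deform to a vector bundle. In Section 4 we choose the curves so that the criterion holds and the deformed bundle is stable. Section 5 contains the proof of the main result. Sections 6 and 7 treat instantons of large charge and even instantons in index $1$.

We work over $\CC$. Throughout, $X$ is a smooth rationally connected projective threefold with canonical class $K$, and $H$ is an ample divisor defining the slope $\mu$. Recall that Fano threefolds are rationally connected, and that $H^j(\calo_X)=0$ for $j>0$. In particular, $\Pic X$ is discrete and countable, and $H^1(K)=H^2(K)=0$. We do not distinguish between divisor classes and line bundles. We set $\Lambda=H^4(X,\ZZ)=H_2(X,\ZZ)$ and $d(\beta)=-K\cdot\beta$. For a coherent sheaf $F$ of rank $r$ and determinant $D$, Riemann--Roch reads
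\begin{equation}\label{rr}
\chi(F)=\chi(D)+r-1+\tfrac12\big(c_3(F)-(D-K)\cdot c_2(F)\big).
\end{equation}
Hence $c_3(F)\equiv(D+K)\cdot c_2(F)\pmod 2$.

\section{Very free curves}

A nonconstant morphism $f:\p1\to X$ is {\em free} if $f^*T_X$ is globally generated. It is {\em very free} if $f^*T_X$ is ample, that is, if $H^0(f^*\Omega_X)=0$. A free curve has $d\ge2$, and a very free curve has $d\ge4$. We use the following facts from \cite[II.3, II.7 and IV.3]{Ko}.

\begin{itemize}
\item[(R1)] The free morphisms form a smooth open subscheme of $\Hom(\p1,X)$, and its evaluation map to $X$ is smooth. A general deformation of a free morphism misses any given closed subset of codimension at least $2$. Every rational curve through a very general point is free.
\item[(R2)] There is a very free curve through every point of $X$. As $\dim X=3$, a general deformation of a very free morphism is an embedding.
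\item[(R3)] A map obtained by gluing two free morphisms at one point can be smoothed to a morphism from $\p1$.
\item[(R4)] Any rational curve can be smoothed to a very free one after attaching to it suitable very free curves.
\end{itemize}

Let $\Sigma\subset\Lambda$ be the set of classes of smooth very free rational curves.

\begin{lemma}\label{semigroup}
The set $\Sigma$ is closed under addition and generates the group $\Lambda$.
\end{lemma}

\begin{proof}
Two very free curves can be moved so that they meet, by (R1), and then smoothed, by (R3). The vanishing of $H^0(\Omega_X)$ on the curve is preserved, so the sum of the classes lies in $\Sigma$ by (R2).

Since $H^2(\calo_X)=0$, all elements of $\Lambda$ are Hodge classes. Integral Hodge classes of degree $4$ on a uniruled threefold are algebraic \cite{V}, and the Chow group of $1$-cycles on a rationally connected variety is generated by rational curves \cite{TZ}. By (R4), the class of a rational curve lies in the group generated by $\Sigma$.
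\end{proof}

Let $\calc\subset\Lambda\otimes\RR$ be the interior of the convex cone spanned by $\Sigma$. It is nonempty by Lemma \ref{semigroup}. A nonzero linear form which is nonnegative on $\Sigma$ is positive on $\calc$. This applies to $d$ and to every nonzero effective divisor.

By a {\em subcone} of an open cone $\Omega$ we mean a closed cone contained in $\Omega\cup\{0\}$. An element of a finitely generated abelian group $\Gamma$ is said to lie in a cone if its image in $\Gamma\otimes\RR$ does. We write $\NN S$ for the set of nonnegative integral combinations of elements of $S$.

\begin{lemma}\label{lattice}
Let $S$ be a generating subset of a finitely generated abelian group $\Gamma$, and let $\calk$ be a subcone of the interior of the convex cone spanned by $S$. There is a finite subset $S'\subset S$ such that, for any $\gamma_0\in\Gamma$, all but finitely many elements of $\Gamma$ lying in $\calk$ belong to $\gamma_0+\NN S'$.
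\end{lemma}

\begin{proof}
By compactness, there is a finite generating set $S'\subset S$ whose convex cone $\calk'$ contains $\calk\setminus\{0\}$ in its interior. Taking integer parts of coefficients, we write any element of $\Gamma$ in $\calk'$ as an element of $\NN S'$ plus one of finitely many remainders. Each remainder is an integral combination of $S'$. So there is $\gamma_1$ such that $\gamma_1+\gamma\in\NN S'$ for all $\gamma\in\Gamma$ in $\calk'$. Finally, $\gamma-\gamma_0-\gamma_1$ lies in $\calk'$ for all but finitely many $\gamma$ in $\calk$.
\end{proof}

\begin{corollary}\label{deep}
Any subcone of $\calc$ contains only finitely many elements of $\Lambda\setminus\Sigma$.
\end{corollary}

Let $E$ be a vector bundle on $X$. We call a morphism $f:\p1\to X$ {\em $E$-neutral} if it is very free, its degree $d$ is even, and $f^*\inend E$ is trivial. The following lemma is in the spirit of the triviality criterion of \cite{BdS}.

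\begin{lemma}\label{detect}
Assume that there is an $E$-neutral morphism whose class lies in $\calc$. Let $\xi\in H^1(X,\inend E\otimes K)$ be nonzero, and let $Z\subset X$ be a closed subset of dimension at most $1$. Then there is a smooth $E$-neutral curve $C$, disjoint from $Z$, with $\xi|_C\ne0$.
\end{lemma}

\begin{proof}
Put $V=\inend E\otimes K$. Consider a family of maps from trees of rational curves to $X$, one of whose members is $E$-neutral on each component. The nearby irreducible members are then $E$-neutral, because a trivial bundle on a tree is rigid. Moreover, $V$ has no sections on the members near the given one. So the first direct image of $V$ is locally free and commutes with base change there, and the nonvanishing of the pullback of $\xi$ is an open condition. By (R1) and (R2), it therefore suffices to find an $E$-neutral morphism $f$ with $f^*\xi\ne0$.

Suppose there is none, and let $A\to X$ be the $V$-torsor defined by $\xi$. Each $E$-neutral $f$ has a unique lift $\tilde f:\p1\to A$. We claim that $\tilde f(u)$ depends only on the point $f(u)$. Indeed, if $f_1(u_1)=f_2(u_2)$ and $\tilde f_1(u_1)\ne\tilde f_2(u_2)$, then the map obtained by gluing $f_1$ and $f_2$ at these points does not lift to $A$. The pullback of $\xi$ by this map is nonzero, and so is its pullback by a general member of a smoothing (R3). This is a contradiction.

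Let $P\subset\Hom(\p1,X)$ be the open subscheme of $E$-neutral morphisms. The evaluation $\mathrm{ev}:\p1\times P\to X$ is smooth, with open image $U$. The direct image of $\mathrm{ev}^*V$ on $P$ is zero, and $\xi$ gives the zero section of the first direct image, as $P$ is reduced. Hence $\mathrm{ev}^*\xi=0$, and $\mathrm{ev}$ lifts to $A$. By the claim, the two pullbacks of this lift to the reduced scheme $(\p1\times P)\times_X(\p1\times P)$ agree. So the lift descends to a section of $A$ over $U$.

The set $U$ contains a complete curve with class in $\calc$, which meets every prime divisor. Thus $X\setminus U$ has codimension at least $2$, the section extends to $X$, and $\xi=0$.
\end{proof}

\section{Elementary transforms and their deformations}

Let $E$ be a vector bundle of rank $r\ge2$ with determinant $D$. Consider a smooth rational curve $C\subset X$ with normal bundle $N$, a line bundle $L$ of degree $\ell$ on $C$, and a surjection $\varphi:E|_C\to L$. We put
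$$
M=\ker\varphi\subset E|_C,\qquad G=M\otimes L^{-1}\otimes\det N.
$$
We say that the datum $(C,L,\varphi)$ is {\em admissible} if
\begin{itemize}
\item[(i)] $C$ is free;
\item[(ii)] $E^\vee\otimes L$ is globally generated;
\item[(iii)] $G$ is globally generated, and $G\simeq\calo_C$ if $r=2$.
\end{itemize}
By (iii), a general section of $G$ vanishes nowhere. The {\em type} of the datum is
\begin{equation}\label{type}
\tau=\big([C],\ D\cdot C+d(C)-2-2\ell\big)\in\Lambda\times\ZZ.
\end{equation}
Since $\deg N=d(C)-2$, for $r=2$ condition (iii) says exactly that the second component of $\tau$ is zero.

\begin{lemma}\label{move}
Let $\tau$ be the type of an admissible datum. There is an admissible datum $(C,L,\varphi)$ of type $\tau$ with $C$ disjoint from any given closed subset of dimension at most $1$. Given a nonzero map $\sigma:B\to E$ from a line bundle, we may also require $\varphi\circ\sigma|_C\ne0$.
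\end{lemma}

\begin{proof}
The embeddings $f:\p1\to X$ satisfying (i) and (ii), with $L=\calo(\ell)$, form an open subset of $\Hom(\p1,X)$. The spaces $H^0(f^*E^\vee(\ell))$ form a vector bundle over it, in whose total space admissibility is open. By (R1), we can move $C$ off the given subset and out of the zero locus of $\sigma$. By (ii), a general $\varphi$ then satisfies $\varphi\circ\sigma|_C\ne0$.
\end{proof}

A {\em collection} will mean a finite set of admissible data $(C_j,L_j,\varphi_j)$ with pairwise disjoint curves. Its {\em elementary transform} is the torsion free sheaf $F$ in the exact sequence
\begin{equation}\label{transform}
0\to F\to E\xrightarrow{(\varphi_j)} Q\to0,\qquad Q=\textstyle\bigoplus_jL_j.
\end{equation}
We have $\det F=D$, $c_2(F)=c_2(E)+\sum[C_j]$ and $\chi(F)=\chi(E)-\sum(\ell_j+1)$. So \eqref{rr} gives
\begin{equation}\label{chern}
(c_2,c_3)(F)=(c_2,c_3)(E)+\textstyle\sum_j\tau_j.
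\end{equation}
Restricting an endomorphism of $E$ to $M_j$ and composing with $\varphi_j$, we get maps
$$
\rho_j:H^1(X,\inend E\otimes K)\to H^1(C_j,M_j^\vee\otimes L_j\otimes K)\simeq H^0(G_j)^\vee,
$$
where the isomorphism is Serre duality on $C_j$. Let $\rho=(\rho_j)$.

The next two propositions extend the results on transforms of instantons on $\p3$ in \cite[Sections 5--7]{JMT}. Here $E$ may be obstructed.

\begin{proposition}\label{ext}
There is an exact sequence
$$
\Ext^1(F,F)\xrightarrow{\ \kappa\ }\textstyle\bigoplus_jH^0(G_j)\xrightarrow{\ \theta\ }\Ext^2(E,E)\to\Ext^2(F,F)\to0,
$$
in which $\theta$ is, up to sign, the transpose of $\rho$.
\end{proposition}

\begin{proof}
The sheaf $Q$ has local Koszul resolutions of length $2$. Hence, for any coherent sheaf $W$, we have $\inext^p(Q,W)=0$ for $p\ge3$, and a functorial isomorphism
$$
\inext^2(Q,W)\simeq\textstyle\bigoplus_jW|_{C_j}\otimes L_j^{-1}\otimes\det N_j.
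$$
Restriction of \eqref{transform} to $C_j$ gives $0\to L_j\otimes N_j^\vee\to F|_{C_j}\to M_j\to0$. Since $N_j^\vee\otimes\det N_j\simeq N_j$, we obtain
\begin{equation}\label{localext}
0\to\textstyle\bigoplus_jN_j\to\inext^2(Q,F)\to\bigoplus_jG_j\to0,
\end{equation}
where $\bigoplus G_j$ is the image of $\inext^2(Q,F)$ in $\inext^2(Q,E)$. Furthermore, $\inhom(Q,F)=0$ and $\inext^1(Q,F)\simeq\inhom(Q,Q)=\bigoplus\calo_{C_j}$. The sheaves $\calo_{C_j}$, $N_j$ and $G_j$ have no $H^1$. The local-to-global spectral sequence thus shows that $\Ext^3(Q,F)=0$, and that $\Ext^2(Q,F)=H^0(\inext^2(Q,F))$ surjects onto $\bigoplus H^0(G_j)$.

By (ii), the map $\Ext^2(E,F)\to\Ext^2(E,E)$ is bijective. Applying $\Hom(-,F)$ to \eqref{transform}, we therefore get an exact sequence
$$
\Ext^1(F,F)\to\Ext^2(Q,F)\to\Ext^2(E,E)\to\Ext^2(F,F)\to0.
$$
By functoriality, its middle map is the composition
$$
\Ext^2(Q,F)\twoheadrightarrow\textstyle\bigoplus_jH^0(G_j)\subset\Ext^2(Q,E)\to\Ext^2(E,E).
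$$
This yields the required sequence. The last arrow is Serre dual to the map $\Ext^1(E,E\otimes K)\to\Ext^1(E,Q\otimes K)$ induced by the $\varphi_j$. The inclusion is dual to restriction from $E|_{C_j}$ to $M_j$. This identifies $\theta$.
\end{proof}

We call a collection {\em sufficient} if $\rho$ is injective and remains so after the removal of any one datum. A collection containing a sufficient one is sufficient. If $\Ext^2(E,E)=0$, every collection is sufficient.

\begin{proposition}\label{smooth}
Let $F$ be the elementary transform of a sufficient collection. There is a flat family $\{F_t\}$ over a smooth connected pointed curve $(T,0)$ such that $F_0\simeq F$, $\Ext^2(F_t,F_t)=0$ for all $t$, and $F_t$ is locally free for $t\ne0$.
\end{proposition}

\begin{proof}
The map $\theta$ is surjective, so $\Ext^2(F,F)=0$. It stays surjective when one summand is omitted, so $\ker\theta$ projects onto each $H^0(G_j)$. Hence, for a general $\eta\in\Ext^1(F,F)$, all components of $\kappa(\eta)$ are nowhere vanishing sections.

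Choose an exact sequence $0\to R\to\calo_X(-mH)^{\oplus n}\to F\to0$ with $m\gg0$. Then $\Ext^1(R,F)\simeq\Ext^2(F,F)=0$, and $\Hom(R,F)$ surjects onto $\Ext^1(F,F)$. So the Quot scheme is smooth at this quotient \cite[Section 2.2]{HL}. A suitable smooth curve $T$ in it gives a flat family $\mathbf F$ with Kodaira--Spencer class $\eta$.

Near a point $p\in C_j$, let $I=(x,y)$ be the ideal of $C_j$. Choose a frame $e_1,\dots,e_r$ of $E$ such that $e_1,\dots,e_{r-1}$ span $M_j$. Then
$$
F=\calo e_1\oplus\dots\oplus\calo e_{r-1}\oplus Ie_r
$$
is the cokernel of the column $(0,\dots,0,y,-x):\calo\to\calo^{\oplus(r+1)}$. By flatness, $\mathbf F$ is near $(p,0)$ the cokernel of a column
$$
(tb_1,\ \dots,\ tb_{r-1},\ y+tb_r,\ -x+tb_{r+1}),
$$
where $t$ is a local parameter on $T$. Up to sign, the image of $\eta$ in
$$
\inext^1(F,F)\simeq\inext^2(Q,F)\simeq F/IF
$$
is the class of $(b_1,\dots,b_{r+1})$. Its image in $G_j$ is $(b_1,\dots,b_{r-1})|_{C_j}$. So one of $b_1,\dots,b_{r-1}$ is a unit at $(p,0)$, and $\mathbf F$ is locally free near $(p,0)$ away from $t=0$.

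Thus, in a neighborhood of $X\times\{0\}$, the non locally free locus of $\mathbf F$ lies in the central fiber. As $X$ is proper, the same holds on $X\times T$ after shrinking $T$. The vanishing of $\Ext^2(F_t,F_t)$ near $0$ follows by semicontinuity.
\end{proof}

All the sheaves $F_t$ have the Chern classes of $F$ in integral cohomology. They also have determinant $D$, because $\Pic X$ is discrete.

\section{Removal of obstructions and stability}

We first turn the curves found in Lemma \ref{detect} into admissible data.

\begin{lemma}\label{kill}
If there is an $E$-neutral morphism with class in $\calc$, then $E$ admits a sufficient collection.
\end{lemma}

\begin{proof}
Let $\xi\in H^1(\inend E\otimes K)$ be nonzero, and take $C$ as in Lemma \ref{detect}. Write $E|_C=W\otimes\calo(a)$ with $W$ a vector space, and $d(C)=2n+2$, where $n\ge1$. Put $L=\calo(a+n)$. Choose a basis $e_1,\dots,e_r$ of $W$ and coprime forms $u,v\in H^0(\calo(n))$, and set
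$$
\varphi=ue_1^*+ve_2^*.
$$
Then $M\simeq\calo(a-n)\oplus\calo(a)^{\oplus(r-2)}$ and $G\simeq\calo\oplus\calo(n)^{\oplus(r-2)}$, so $(C,L,\varphi)$ is admissible.

We claim that $\rho(\xi)\ne0$ for one of these data. The value of $\rho(\xi)$ on $\psi=ve_1-ue_2\in H^0(G)$ is $\tr(\xi|_C\circ\psi\varphi)\in H^1(\omega_C)$. If this vanishes for all coprime $u,v$, then by continuity it vanishes for all $u,v$. Taking $u=0$, we see that $\xi|_C$ is orthogonal to $v^2e_1\otimes e_2^*$. The squares $v^2$ span $H^0(\calo(2n))$. As the basis varies, the tensors $e_1\otimes e_2^*$ span $\mathfrak{sl}(W)$. Moreover, $\xi$ is traceless because $H^1(X,K)=0$. Serre duality on $C$ now gives $\xi|_C=0$, a contradiction.

The curve $C$ can be chosen disjoint from any given curves. Hence we can add data one at a time, lowering $\dim\ker\rho$ at each step, until $\rho$ is injective. We then build a second collection with the same property, disjoint from the first. Their union is sufficient.
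\end{proof}

\begin{lemma}\label{stable}
In Proposition \ref{smooth}, the bundle $F_t$ is $\mu$-stable for very general $t$ in each of the following cases:
\begin{itemize}
\item[(i)] $E$ is $\mu$-stable;
\item[(ii)] $r=2$, and $\Hom(B,F)=0$ for all line bundles $B$ with $\mu(B)\ge\mu(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $F$ is $\mu$-stable, being a subsheaf of $E$ of the same rank and slope, and $\mu$-stability is open. In case (ii), there are only countably many $B$. By semicontinuity, a very general $F_t$ receives no nonzero map from any of them. For a rank $2$ bundle this is $\mu$-stability.
\end{proof}

\begin{proposition}\label{graft}
Let $E$ be a vector bundle of rank $r\ge2$, assumed $\mu$-stable if $r\ge3$. Let $S'$ be a nonempty finite set of types of admissible data for $E$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $X$ is Fano and $\Ext^2(E,E)=0$;
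\item[(b)] there is an $E$-neutral morphism with class in $\calc$.
\end{itemize}
Then there is a sum $\tau_0$ of types of admissible data such that, for every $\tau\in\tau_0+\NN S'$, there is a $\mu$-stable bundle $E'$ of rank $r$ with
$$
\det E'=\det E,\quad (c_2,c_3)(E')=(c_2,c_3)(E)+\tau,\quad \Ext^2(E',E')=\Ext^3(E',E')=0.
$$
In case {\rm(a)}, let $A$ be a line bundle such that $H^1(E\otimes A)=0$ and $\deg(L\otimes A)<0$ for the data with type in $S'$. Then we may also require $H^1(E'\otimes A)=0$.
\end{proposition}

\begin{proof}
Start with a sufficient collection: the empty one in case (a), and the one from Lemma \ref{kill} in case (b).

If $r=2$, consider the line bundles $B$ with $\mu(B)\ge\mu(E)$ and $\Hom(B,E)\ne0$. Embedding $E$ in a sum of copies of some $\calo_X(mH)$, we see that $mH-B$ is effective of bounded degree. Since $\Pic X$ is discrete, there are finitely many such $B$. As long as $\sum_B\dim\Hom(B,F)$ is positive, Lemma \ref{move} lets us lower it by adding a datum with type in $S'$. So we can enlarge the collection until Lemma \ref{stable}(ii) applies.

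Let $\tau_0$ be the sum of the types used so far. By Lemma \ref{move}, we can add any number of data of each type in $S'$. The collection remains sufficient, and its transform $F$ only gets smaller. Take for $E'$ a very general member of the family in Proposition \ref{smooth}. It is $\mu$-stable by Lemma \ref{stable}, and its Chern classes are given by \eqref{chern}.

The group $\Ext^3(E',E')$ is dual to $\Hom(E',E'\otimes K)$. In case (a) the latter vanishes by stability. In case (b), a section of $\inend E\otimes K$ vanishes on all $E$-neutral curves, hence is zero. So $\Hom(F,F\otimes K)\subset\Hom(E,E\otimes K)=0$, and we conclude by semicontinuity.

Finally, in case (a) all the data used have type in $S'$. Then $H^0(Q\otimes A)=0$, so \eqref{transform} gives $H^1(F\otimes A)=0$, and semicontinuity applies once more.
\end{proof}

\section{Generically smooth components of the moduli spaces}

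To apply Proposition \ref{graft}, we need an initial bundle with good restrictions to finitely many curves. A bundle on $\p1$ is {\em balanced} if the degrees of its summands differ by at most $1$. In rank $2$ we use generalized null correlation bundles, as in \cite{E}.

\begin{lemma}\label{seed}
Let $r\ge2$, let $D\in\Pic X$, and let $C_0,\dots,C_m$ be disjoint smooth rational curves in $X$. There is a vector bundle $E$ of rank $r$ and determinant $D$ which is balanced on each $C_j$, and which is $\mu$-stable if $r\ge3$.
\end{lemma}

\begin{proof}
We use the following observation. Let $Y\subset X$ be a smooth curve, possibly disconnected, and let $V$ be a bundle of rank at least $4$ such that $V\otimes I_Y$ is globally generated and $H^1(V\otimes I_Y)=0$. Then a nowhere vanishing section of $V|_Y$ extends to a nowhere vanishing section of $V$. Indeed, in the affine space of all extensions, those vanishing at a given point outside $Y$ have codimension at least $4>\dim X$.

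Let $r\ge3$. Choose a smooth curve $Y_0$ of genus at least $2$, disjoint from the $C_j$, which is a complete intersection of two divisors in a very ample system $|aH|$. Let $Y$ be the union of $Y_0$ and the $C_j$. Take a rank $r$ bundle $E_Y$ on $Y$ with determinant $D|_Y$, stable on $Y_0$ and balanced on each $C_j$. For $n\gg0$, put
$$
A=\calo_X(-nH)^{\oplus r}\oplus\calo_X(D-nH),\qquad B=\calo_X(-(r+1)nH).
$$
The bundle $\inhom(A|_Y,E_Y)$ is globally generated, so a general map $A|_Y\to E_Y$ is surjective. Comparing determinants, we see that its kernel is $B|_Y$. By the observation, applied to $A\otimes B^{-1}$, this kernel extends to a subbundle $B\subset A$. The quotient $E=A/B$ has determinant $D$ and restricts to $E_Y$. By openness, $E$ is stable on a general complete intersection of two divisors in $|aH|$. Hence $E$ is $\mu$-stable.

Let $r=2$. Choose $b$ so that $k_j=\lfloor D\cdot C_j/2\rfloor+bH\cdot C_j\ge0$ for all $j$. The bundle
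$$
A=\calo_X\oplus\calo_X(D)\oplus\calo_X(-bH)\oplus\calo_X(D+bH)
$$
has a symplectic form with values in $\calo_X(D)$, pairing the first summand with the second and the third with the fourth. For $n\gg0$, the observation gives a subbundle $v:\calo_X(-nH)\to A$ whose restriction to $C_j$ has the form $(pu_1,pu_2,w,0)$. Here $p$ is a nonzero binary form of degree $k_j$, the forms $u_1,u_2$ are coprime, and so are $p,w$. The bundle $E=v^\perp/v$ has rank $2$ and determinant $D$.

On $C_j$, the vector $(u_1,u_2,0,0)$ and the third summand span an isotropic rank $2$ subbundle containing $v$. Its quotient by $v$ is a line subbundle of $E|_{C_j}$ of degree $k_j-bH\cdot C_j=\lfloor D\cdot C_j/2\rfloor$. So $E|_{C_j}$ is balanced.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a smooth rationally connected projective threefold with an ample divisor $H$. Fix $r\ge2$, $D\in\Pic X$, a subcone $\calk$ of $\calc$ and $\delta>0$. Consider the pairs $(\beta,\gamma)\in\Lambda\times\ZZ$ such that $\beta$ lies in $\calk$, $\gamma\equiv(D+K)\cdot\beta\pmod2$, and
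$$
\gamma=0\ \ \text{if } r=2,\qquad
\Big|\gamma-\frac{r-2}{r}D\cdot\beta\Big|\le(1-\delta)\,d(\beta)\ \ \text{if } r\ge3.
$$
For all but finitely many of these pairs, there is a $\mu$-stable vector bundle $E$ of rank $r$ on $X$ with
$$
\det E=D,\qquad c_2(E)=\beta,\qquad c_3(E)=\gamma,\qquad \Ext^2(E,E)=\Ext^3(E,E)=0.
$$
At $[E]$, the moduli space of stable sheaves is smooth of the expected dimension
\begin{equation}\label{dim}
1-r^2-\tfrac12K\cdot\big(2r\beta-(r-1)D^2\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group of pairs $(\beta,\gamma)$ satisfying the parity condition, with $\gamma=0$ if $r=2$. It contains the pair $(c_2,c_3)$ of any rank $r$ bundle with determinant $D$, and the types of all admissible data for such a bundle. For $(\beta,\gamma)\in\Gamma$, put
$$
d=d(\beta),\qquad \nu=\gamma-\frac{r-2}{r}D\cdot\beta,\qquad \ell=\frac{D\cdot\beta+d-2-\gamma}{2}\in\ZZ,
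$$
$$
a=\frac{D\cdot\beta}{r},\qquad s=\ell-a=\frac{d-2-\nu}{2}.
$$
Passing to the dual bundle replaces $(D,\beta,\gamma)$ by $(-D,\beta,-\gamma)$ and $\nu$ by $-\nu$. So it suffices to treat, for every $D$, the pairs with $\nu\ge0$.

Let $S\subset\Gamma$ be the set of pairs with $\beta\in\Sigma$ which, if $r\ge3$, also satisfy
\begin{equation}\label{range}
2(r-1)\le s\le\frac{r-1}{r}(d-3).
\end{equation}
Let $\Omega\subset\Gamma\otimes\RR$ be the open cone defined by $\beta\in\calc$ and, if $r\ge3$, by $-\frac{r-2}{r}d<\nu<d$. By Corollary \ref{deep}, $S$ contains all but finitely many elements of $\Gamma$ in any subcone of $\Omega$. Hence $S$ generates $\Gamma$, and $\Omega$ lies in the interior of the cone spanned by $S$. The pairs of the theorem with $\nu\ge0$ lie in a subcone of $\Omega$. Let $S'=\{\tau_1,\dots,\tau_m\}$ be the set given by Lemma \ref{lattice} for this subcone.

Choose disjoint smooth very free curves $C_0,\dots,C_m$ such that the class of $C_0$ lies in $\calc$ and is divisible by $2r$, and the class of $C_j$ is the first component of $\tau_j$ for $j\ge1$. Let $E_0$ be a bundle as in Lemma \ref{seed}. It is balanced on $C_0$ of degree divisible by $r$, so $C_0$ is $E_0$-neutral.

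We check that each $\tau_j$ is the type of an admissible datum for $E_0$ on $C=C_j$. Let $L=\calo_C(\ell)$. The summands of $E_0|_C$ have degrees between $a-1$ and $a+1$. We have $s\ge1$, by \eqref{range} if $r\ge3$ and because $d\ge4$ if $r=2$. So $E_0^\vee\otimes L$ is globally generated. If $r=2$, a general map $E_0|_C\to L$ is surjective, and it is admissible because $\gamma=0$.

If $r\ge3$, let $M$ be the balanced bundle of rank $r-1$ and degree $ra-\ell$. Its slope is $a-s/(r-1)$. The first inequality in \eqref{range} shows that $\inhom(M,E_0|_C)$ is globally generated. A general section of it embeds $M$ as a subbundle with quotient $L$. The summands of $G$ then have degree at least
$$
a-\frac{s}{r-1}-1-\ell+d-2=d-3-\frac{rs}{r-1}\ge0,
$$
so the datum is admissible.

Proposition \ref{graft}(b) now realizes all pairs in $(c_2,c_3)(E_0)+\tau_0+\NN S'$. By Lemma \ref{lattice}, these include all but finitely many of the required pairs.

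For the resulting bundles $E$, the moduli space is smooth at $[E]$ because $\Ext^2(E,E)=0$ \cite[Section 4.5]{HL}. As $E$ is simple and $\Ext^3(E,E)=0$, its dimension is $1-\chi(\inend E)$. By Riemann--Roch, this equals \eqref{dim}.
\end{proof}

\section{Instantons of large charge}

From now on $X$ is a Fano threefold, $i$, $h$, $\varepsilon$, $q$ are as in the Introduction, and $H=h$. By \eqref{rr}, the charge $\beta$ of an instanton bundle satisfies $(i-\varepsilon)h\cdot\beta\equiv0\pmod 2$. Thus non-ordinary instantons have even quantum number.

For ordinary instantons, the initial bundle comes from an elliptic curve by the Serre correspondence, as in the case of prime Fano threefolds \cite{BF,CFK}.

\begin{lemma}\label{elliptic}
Let $\beta_1,\dots,\beta_m\in\Sigma$. There is a rank $2$ bundle $E$ with $\det E=K$ and $H^1(E)=\Ext^2(E,E)=0$ which has, for each $j$, an admissible datum $(C,\calo_C(-1),\varphi)$ with $[C]=\beta_j$.
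\end{lemma}

\begin{proof}
By (R1), there is a dense open set $U$ each of whose points lies on smooth very free curves of all the classes $\beta_j$. Compose a degree $3$ map from an elliptic curve to $\p1$ with a very free morphism whose image meets $U$. The pullback of $T_X$ is a sum of line bundles of degree at least $3$, so its $H^1$ vanishes after twisting down by any effective divisor of degree $2$. By \cite[II.1.8]{Ko}, a general deformation of the map is an embedding. Its image is a smooth elliptic curve $Z$ which meets $U$ and has $H^1(N_Z)=0$.

Since $\det N_Z\simeq\calo_Z(-K)$ and $H^2(K)=0$, the Serre correspondence \cite{Arr} gives a rank $2$ bundle $E$ with $E^\vee|_Z\simeq N_Z$ and an exact sequence
\begin{equation}\label{serre}
0\to\calo_X(K)\to E\to I_Z\to0.
\end{equation}
As $Z$ is connected, $H^1(I_Z)=0$, whence $H^1(E)=0$. Since $E^\vee\otimes K\simeq E$, also $H^2(E)=0$.

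We have $H^1(\calo_Z(-K))=0$, and $H^2(\calo_X(-K))=0$ by Kodaira vanishing. Twisting \eqref{serre} by $-K$ therefore gives $H^2(E^\vee)=0$. Together with $H^1(N_Z)=0$, this implies $H^2(I_Z\otimes E^\vee)=0$. The tensor product of \eqref{serre} with $E^\vee$ is
$$
0\to E\to\inend E\to I_Z\otimes E^\vee\to0,
$$
so $\Ext^2(E,E)=0$.

Take $z\in Z\cap U$ and a very free embedding $f$ of class $\beta_j$ with $f(0)=z$. As $H^1(f^*T_X(-2))=0$, a general deformation of $f$ with $f(0)=z$ is not tangent to $Z$ at $z$, and misses $Z$ elsewhere \cite[II.3.7]{Ko}. Let $C$ be its image. By \eqref{serre}, $E|_C$ surjects onto $\calo_C(-1)$, with kernel of degree $1-d(C)\le-1$. So $E^\vee\otimes\calo_C(-1)$ is globally generated. The second component of \eqref{type} is zero, and the datum is admissible.
\end{proof}

\begin{theorem}\label{large}
Let $X$ be any smooth Fano threefold, let $\varepsilon\in\{0,1\}$, and let $\calk$ be a subcone of $\calc$. All but finitely many classes $\beta\in\Lambda$ in $\calk$ with $(i-\varepsilon)h\cdot\beta$ even are charges of $\mu$-stable instanton bundles $E$ with $c_1(E)=-\varepsilon h$ and $\Ext^2(E,E)=0$.

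In particular, $X$ carries ordinary instanton bundles of every sufficiently large quantum number, and non-ordinary ones of every sufficiently large even quantum number.
\end{theorem}

\begin{proof}
In rank $2$ we identify a type $(\beta,0)$ with $\beta$.

Let $i-\varepsilon$ be even, so that $2q=i-\varepsilon$. Apply Lemma \ref{lattice} to $\Sigma\subset\Lambda$ and $\calk$, and let $E_0$ be the bundle of Lemma \ref{elliptic} for the resulting set $S'$. Proposition \ref{graft}(a), with $A=\calo_X$, gives $\mu$-stable bundles $E'$ with determinant $K$ and $H^1(E')=\Ext^2(E',E')=0$. Their second Chern classes fill a translate of $\NN S'$. Each $E'(qh)$ has first Chern class $-\varepsilon h$ and, being $\mu$-stable, has no sections. So it is an instanton bundle. The charges of these instantons again fill a translate of $\NN S'$, and Lemma \ref{lattice} gives the claim.

Let $i-\varepsilon$ be odd, so that $2q=i-\varepsilon+1$. Let $\Gamma\subset\Lambda$ be the group of classes with $h\cdot\beta$ even. By Corollary \ref{deep}, Lemma \ref{lattice} applies to $\Sigma\cap\Gamma\subset\Gamma$ and $\calk$, and gives a set $S'$. Take
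$$
E_0=\calo_X\oplus\calo_X(-\varepsilon h),\qquad A=\calo_X(-qh).
$$
By Kodaira vanishing, $\Ext^2(E_0,E_0)=H^1(E_0\otimes A)=0$. On a smooth very free curve $C$ with class in $S'$, let $L$ have degree $\frac12(i-\varepsilon)h\cdot C-1\ge0$. Then $E_0^\vee\otimes L$ is globally generated, and a general map $E_0|_C\to L$ gives an admissible datum. Moreover, $\deg(L\otimes A)=-\frac12h\cdot C-1<0$. The claim follows from Proposition \ref{graft}(a) and Lemma \ref{lattice}.

For the last assertion, choose $\calk$ with a class $\beta_0$ in its interior. Since $h$ is primitive in $\Pic X=H^2(X,\ZZ)$, there is $\beta_1\in\Lambda$ with $h\cdot\beta_1=1$. For $n\gg0$ and $0\le j<h\cdot\beta_0$, the classes $n\beta_0+j\beta_1$ lie in $\calk$, and their degrees cover all large integers.
\end{proof}

\section{Even instantons on Fano threefolds of index one}

For $i=1$ and $\varepsilon=0$ we can start from the trivial bundle and use curves of low degree, which gives a sharp result. By a {\em free conic} on a threefold we mean a smooth free rational curve with $d=2$. Equivalently, its normal bundle is trivial.

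\begin{lemma}\label{prime}
A Fano threefold of Picard number $1$ and index $1$ or $2$ contains a free conic.
\end{lemma}

\begin{proof}
Let $i=2$. As $X\not\simeq\p3$, a very general point lies on a rational curve with $d\le3$ \cite{CMS}. This curve is free and has degree $1$ with respect to $h$. The system $|h|$ has at most one base point \cite[Chapter 3]{IP}. A general deformation $f:\p1\to X$ of the curve avoids this point, and $|h|$ maps it isomorphically onto a line. So $f$ is an embedding.

Let $i=1$. If $h$ is very ample, then $X$ is covered by conics \cite[Sections 4.2 and 4.5]{IP}. By (R1), a conic through a very general point is integral and free, hence it is a free conic. Otherwise $X$ is a double cover $w^2=P$ of $Y$, where $P\in H^0(\calo_Y(2e))$, and either $Y=\p3$ and $e=3$, or $Y$ is a smooth quadric and $e=2$ \cite[Section 4.1]{IP}. The class $h$ is the pullback of $\calo_Y(1)$. Let $\calx\to B$ be the family of all smooth covers of the given kind, and let $\iota$ be its covering involution.

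We first exhibit one member of the family with a free conic which is not $\iota$-invariant. Let $\Gamma=\{g_1=g_2=0\}\subset Y$ be a smooth conic, where the degrees $(e_1,e_2)$ of $g_1,g_2$ are $(1,2)$ or $(1,1)$ respectively. Take
$$
P=p^2+a_1g_1+a_2g_2
$$
with $p,a_1,a_2$ general. These three forms have no common zero on $\Gamma$. So the branch divisor is smooth along $\Gamma$, and it is smooth elsewhere by Bertini's theorem. The normal bundle of the curve $\{g_1=g_2=w-p=0\}$ is the kernel of
$$
(2p,-a_1,-a_2):\calo_{\p1}(2e)\oplus\calo_{\p1}(2e_1)\oplus\calo_{\p1}(2e_2)\to\calo_{\p1}(4e),
$$
which is a general map between these bundles. The source is globally generated of degree $4e$, so it contains $\calo^{\oplus2}$ as a subbundle with quotient $\calo(4e)$. Hence the general kernel is trivial, as required.

Let $\calm$ be the component containing this curve of the relative space of genus $0$ stable maps to $\calx/B$. Its curves sweep out a dense subset of $\calx$, hence all of $\calx$ by properness. Take a member $f$ of $\calm$ through a very general point of $X$. A component through this point is free, so it has $d=2$. Thus $f$ is a free morphism from $\p1$, birational onto its image, and $\calm\to B$ is smooth at $f$.

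Suppose that $\iota$ fixes all small deformations of $f$ inside $X$. It acts trivially on $B$ and has finite order, so it acts trivially on the tangent space of $\calm$ at $f$, and therefore on $\calm$. This contradicts the choice of $\calm$. So some free deformation $f'$ of $f$ in $X$ has an image which is not $\iota$-invariant. This image maps birationally onto a smooth conic in $Y$, and so $f'$ is an embedding.
\end{proof}

\begin{lemma}\label{conic}
A Fano threefold $X$ of index $1$ either contains a free conic, or is the blow-up of $\p3$ along a plane curve.
\end{lemma}

\begin{proof}
Write $X=Y_n\to\dots\to Y_0$, where each arrow is the blow-up of a Fano threefold along a smooth irreducible curve, and $Y_0$ is not such a blow-up. By (R1), a free conic on some $Y_j$ can be moved off the successive centers, so it suffices to find one on any $Y_j$. If $Y_0$ has Picard number at least $2$, it is a conic bundle by Mori and Mukai \cite{MM}, and a general fiber is a free conic. By Lemma \ref{prime}, we are left with the case where $Y_0$ is a quadric or $\p3$. Then $n\ge1$; let $\Gamma\subset Y_0$ be the first center.

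Take a very general point $x\in Y_0$. It suffices to find a line through $x$ whose strict transform on some $Y_j$ has $d\le2$, since that transform is smooth, and free by (R1). On a quadric, the lines through $x$ sweep out a hyperplane section, so one of them meets $\Gamma$. In $\p3$, if $\Gamma$ is not a plane curve, then $x$ lies on a secant line of $\Gamma$.

It remains to treat $Y_0=\p3$ with $n\ge2$. Let $\Gamma'\subset Y_1$ be the second center. The fibers of the exceptional divisor of $Y_1$ have $d=1$, and $Y_2$ is Fano. So either $\Gamma'$ is the fiber over a point $p\in\Gamma$, or it misses the exceptional divisor. In the first case we take the line through $x$ and $p$. In the second case we take a line through $x$ meeting both $\Gamma$ and $\Gamma'$, which exists because their projections from $x$ intersect.
\end{proof}

\begin{theorem}\label{even}
Let $X$ be any smooth Fano threefold of index $1$. There is a $\mu$-stable even instanton bundle on $X$ with quantum number $k$ if and only if $k$ is even and $k\ge4$. For each such $k$, the bundle can be chosen to be a smooth point of a component of dimension $2k-3$ of the moduli space.
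\end{theorem}

\begin{proof}
The quantum number of an indecomposable even instanton on $X$ is even and at least $4$, by \cite[Theorem 1.4]{ACG}.

Conversely, let $E=\calo_X^{\oplus2}$, so that every collection is sufficient. If $C$ is a smooth free rational curve of even degree $d$, then any surjection $\calo_C^{\oplus2}\to\calo_C(d/2-1)$ is an admissible datum. We construct a collection of total degree $k$ whose transform $F$ has $H^0(F)=0$.

If $X$ contains a free conic, we take $k/2\ge2$ disjoint free conics. The maps $\varphi_j$ are linear forms on $\CC^2$, and we choose $\varphi_1,\varphi_2$ linearly independent.

Otherwise, $X$ is the blow-up of $\p3$ along a curve $\Gamma$ contained in a plane $\Pi$, by Lemma \ref{conic}. A general line gives a smooth free curve with $d=4$. A smooth conic through a very general point and two points of $\Gamma$ meets $\Pi$ transversely at these two points only. It gives a smooth free curve with $d=6$. Every even $k\ge4$ is a sum of $4$'s and $6$'s, and we take disjoint curves accordingly. For $d\ge4$, a surjection $\calo_C^{\oplus2}\to\calo_C(d/2-1)$ is injective on global sections, so again $H^0(F)=0$.

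A line bundle $B$ with $\mu(B)\ge0$ and $\Hom(B,\calo_X^{\oplus2})\ne0$ is trivial. Hence Lemma \ref{stable}(ii) applies to $F$. Moreover, $H^1(F(-h))=0$ by \eqref{transform}, since $H^1(\calo_X(-h))=0$ and each $L_j(-h)$ has negative degree. A very general member $F_t$ of the family in Proposition \ref{smooth} is therefore a $\mu$-stable bundle satisfying \eqref{inst}, with quantum number $k$ and $\Ext^2(F_t,F_t)=0$. By stability, $\Ext^3(F_t,F_t)=0$ as well. The moduli space is thus smooth at $[F_t]$, of dimension $1-\chi(\inend F_t)=2k-3$.
\end{proof}

\end{document}
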